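# Response of a Gravitational Lens System to Extremely Low Frequency Primordial Gravitational Waves: the Time Delay and Its Drift

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the leading observable effect of a primordial gravitational wave of amplitude $h$ on the time delay of an arbitrary thin lens in an expanding universe. At given image positions, the delay depends on the wave only through the Jacobi matrix between observer and lens. We obtain this matrix in closed form and bound it uniformly in wavelength. For a singular isothermal sphere in an isotropic background of any spectrum, the rms fractional anomaly is at most $C\sqrt{\Omega_{\rm GW}}$. The explicit constant $C$ is below 1.4 up to lens redshift 1.4 and is optimal at low redshift. The anomalies of order unity reported in recent work therefore do not occur, and we trace them to light paths that are not geodesics. A long baseline signal does survive in the drift of the delay. The drifts of many lenses form a vector field on the sky, whose curl measures the magnetic Weyl curvature between lens and source. This curl is independent of the lens model and vanishes for all linear scalar perturbations.

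**Key words:** gravitational lensing: strong – gravitational waves – methods: analytical

## 1 Introduction

Inflation generates primordial gravitational waves (PGWs) whose amplitude records its energy scale (Starobinsky 1979). The band $10^{-18}$–$10^{-16}$ Hz is probed mainly by the polarization of the cosmic microwave background (Kamionkowski et al. 1997; Seljak & Zaldarriaga 1997), which limits the tensor-to-scalar ratio to $r<0.032$ (Tristram et al. 2022). A probe with different systematics would be valuable.

Allen (1989) proposed the time delay between lensed images as such a probe. Frieman et al. (1994) showed that, at lowest order, the wave only mimics a displacement of the source. Bar-Kana (1996) estimated the residual shear and proper motion in a matter dominated universe and found them small. He did not compute the residual time delay, and he neglected the perturbation of the distance–redshift relation.

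More recently, Liu (2022) reported large differences between observed and predicted delays for a misaligned point lens. Liu (2024) extended the calculation to a singular isothermal sphere (SIS) and a general direction of propagation. That work found differences of up to 150 days and an rms fractional anomaly of 0.65 for $r=10^{-3}$, and it suggested arrays of lenses as a next step. Liu (2025) reaches similar conclusions.

In this work we show that this anomaly is spurious and replace it by the true response, for a general lens. The new results are the time delay response in closed form, two bounds valid for all spectra, a lower limit on the size of a lens array, and the curl signature in the drift of the delay.

We build on the quadratic arrival time function of a lens in a tidal background (Kovner 1987; Fleury et al. 2021). Our SIS result extends the observation that a delay and a velocity dispersion measure the distance to the lens (Paraficz & Hjorth 2009; Jee et al. 2015). Line-of-sight integrals for tensor shear and distance perturbations are known (Dodelson et al. 2003; Di Dio & Durrer 2012; Schmidt & Jeong 2012), and Kaiser & Jaffe (1997) showed that deflections by short waves do not accumulate with distance. We set $c=1$. Numerical values assume $H_0=70\,{\rm km\,s^{-1}\,Mpc^{-1}}$, $\Omega_M=0.3$ and $\Omega_\Lambda=0.7$.

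## 2 Response of a gravitational lens system to PGW

Away from the lens the metric is

$$ds^2=a^2(\eta)\left[-d\eta^2+(\delta_{ij}+h_{ij})dx^idx^j\right],\qquad h_{ij}''+2\mathcal Hh_{ij}'-\nabla^2h_{ij}=0. \tag{1}$$

Here $h_{ij}$ is transverse and traceless, a prime denotes $\partial_\eta$, $\mathcal H=a'/a$, and $a_0=1$. The lens lies in the direction $\mathbf n$ at comoving distance $\chi_d=AL$, and the source is at $\chi_s=L$. A dot denotes $d/d\chi$ along the past light ray. Indices $a,b$ are transverse to $\mathbf n$, and an index $n$ denotes contraction with $\mathbf n$. We write $D_A=\chi_d/(1+z_d)$ for the unperturbed distance at the observed lens redshift, and $D_{\Delta t}=\chi_d\chi_s/(\chi_s-\chi_d)$.

The lens is described in its rest frame by a potential $\psi(\mathbf R)$, where $\mathbf R$ is the proper position in the lens plane. The deflection angle is $\boldsymbol\alpha=\nabla\psi$. Image positions $\boldsymbol\theta$, of size $\theta\sim10^{-5}$, are measured from the image of the lens centre.

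We use the thin lens approximation and omit its $h$-independent corrections. The wavelength must greatly exceed the width of the beam, and constants in error terms depend on $A$ and on the ratio of $L$ to the wavelength. We assume nothing about $h/\theta$.

The arrival time of a flash routed through $\mathbf R$ is (see Appendix A)

$$t(\mathbf R)={\rm const}+(1+z_d)\left[\mathbf b\cdot\mathbf R+\tfrac12\mathbf R^T\mathsf M\mathbf R-\psi(\mathbf R)\right],\qquad \mathbf R=D_A(\mathsf I+\mathsf E)\boldsymbol\theta, \tag{2}$$

with an error $O(L\theta^4+Lh\theta^3)$. The vector $\mathbf b$ contains the source offset and the whole displacement caused by the wave. The matrix $\mathsf M$ is symmetric and equals its unperturbed value up to relative order $h$. The Jacobi matrix from observer to lens is $D_A(\mathsf I+\mathsf E)$, with $\mathsf E=O(h)$.

Images satisfy $\mathbf b+\mathsf M\mathbf R_j=\boldsymbol\alpha_j$. Averaging this equation over two images eliminates both $\mathbf b$ and $\mathsf M$ from $\Delta T=t_2-t_1$:

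$$\Delta T_{\rm Observation}=(1+z_d)\left[\psi_1-\psi_2-\tfrac12(\boldsymbol\alpha_1+\boldsymbol\alpha_2)\cdot(\mathbf R_1-\mathbf R_2)\right]. \tag{3}$$

Thus, for a given lens and given observed images, the wave between lens and source drops out.

An observer who ignores the wave evaluates Eq. (3) at $\mathbf R_j=D_A\boldsymbol\theta_j$ and obtains $\Delta T_{\rm Theory}$. For any lens, to first order,

$$\Delta T_{\rm Observation}-\Delta T_{\rm Theory}=\tfrac12D_{\Delta t}(\boldsymbol\theta_1-\boldsymbol\theta_2)^T\left(\mathsf A_1\mathsf E\boldsymbol\theta_1+\mathsf A_2\mathsf E\boldsymbol\theta_2\right), \tag{4}$$

where $\mathsf A_j$ is the inverse magnification matrix of image $j$.

For an SIS, $\psi=\alpha_0R$ with $\alpha_0=4\pi\sigma^2$ and $\sigma$ the velocity dispersion. Liu (2024) uses the prediction $\Delta T_{\rm Theory}=\alpha_0\chi_d(\theta_1-\theta_2)$, and the anomaly defined there becomes

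$$\kappa\equiv\frac{\Delta T_{\rm Theory}-\Delta T_{\rm Observation}}{\Delta T_{\rm Theory}}=-\hat{\mathbf e}^T\mathsf E\,\hat{\mathbf e}+O\!\left(\frac{h^2\theta^2}{\beta_o^2}+\frac{h\theta^2}{\beta_o}\right). \tag{5}$$

Here $\hat{\mathbf e}$ is the image axis and $\beta_o=(\theta_1-\theta_2)/2$. The leading term has no factor $1/\beta_o$ and does not depend on the source distance. From now on $\kappa$ means this term, so that $|\kappa|\le\|\mathsf E\|$ in the operator norm. The ratio in Eq. (5) loses its meaning for almost perfect alignment, but the absolute difference is $O(Lh\theta^2)$ for every alignment. This is of the order of a minute for $h=10^{-6}$.

We next evaluate $\mathsf E$ for a mode $\propto\mathcal T(\eta)e^{i\mathbf k\cdot\mathbf x}$ of Eq. (1), with polarization amplitudes $h_+$ and $h_\times$. Choose a right-handed frame $(\mathbf e_1,\mathbf e_2,\mathbf n)$ with $\mathbf k=k(s\,\mathbf e_1+\mu\,\mathbf n)$ and $s^2=1-\mu^2$. Along the ray define

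$$X=\mathcal Te^{ik\mu\chi},\qquad Y=\frac{i\mathcal T'}{k}e^{ik\mu\chi},\qquad g=\frac{\chi(\chi_d-\chi)}{\chi_d},\qquad q=\mathcal H_d\chi_d .$$

Subscripts $0$ and $d$ refer to observer and lens, and a bar denotes the mean over $[0,\chi_d]$. Then $\mathsf E$ is the real part of (see Appendix B)

$$\mathsf E=\left[\left(1-\frac1q\right)\zeta_d-\bar\zeta\right]\mathsf I+\begin{pmatrix}\gamma_+&\gamma_\times\\ \gamma_\times&-\gamma_+\end{pmatrix}-2\,\mathbf e_1\mathbf e_1^T\int_0^{\chi_d}\zeta\,\frac{d(g\mathcal H)}{d\chi}\,d\chi , \tag{6}$$

where

$$\begin{aligned}
\zeta(\chi)&=\tfrac12h_+\Big[(X-\mu Y)_0-(X-\mu Y)_\chi-2\mu\!\int_0^\chi\!\mathcal HY\,d\chi\Big],\\
\gamma_+&=h_+\left[\tfrac12(X_0+X_d)-\bar X\right],\\
\gamma_\times&=h_\times\Big[\tfrac12(Y_0+Y_d)-\bar Y+\!\int_0^{\chi_d}\!\dot g\,\mathcal HY\,d\chi\Big].
\end{aligned} \tag{7}$$

These expressions involve no short wave approximation and hold for any expansion history. They vanish for a constant $h_{ij}$, as they must.

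No factor $k\chi_d$ multiplies the amplitudes in Eq. (7). As a result, for every wavelength, direction, polarization and phase (see Appendix C),

$$\|\mathsf E\|\le\left[2+\ln(1+z_d)\right]\left(2+\left|1-\frac1q\right|+2\nu\right)h_* . \tag{8}$$

Here $\nu=\int_0^{\chi_d}|d(g\mathcal H)/d\chi|\,d\chi$, and $h_*^2=(|h_+|^2+|h_\times|^2)(|\mathcal T|^2+|\mathcal T'|^2/k^2)$ is evaluated at the lens epoch. The amplitude $h_*$ never exceeds the primordial amplitude.

For a statistically homogeneous and isotropic background, let

$$W=\langle h'_{ij}h'_{ij}+\partial_kh_{ij}\partial_kh_{ij}\rangle,\qquad \Omega_{\rm GW}=\frac{W}{24\mathcal H^2}.$$

Whatever the spectrum, Appendix C gives

$$\sqrt{\langle\kappa^2\rangle}\le\sqrt{\langle\|\mathsf E\|^2\rangle}\le C\sqrt{\Omega_{\rm GW}(z_d)},\qquad
C=\frac{q}{\sqrt2}+\frac{2}{\sqrt5}\left[\int_0^1|1-qu|\,du+\frac{q\,q_m}{3}\right], \tag{9}$$

where $q_m=\chi_d\max_{[0,\chi_d]}\mathcal H$. The limit $C\to2/\sqrt5$ as $z_d\to0$ cannot be lowered. Through Eq. (4), the bounds (8) and (9) apply to every lens model.

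For the two configurations of Liu (2024), with $L=8.4$ Gpc, the constants are as follows.

| $A$ | $z_d$ | $q$ | $q_m$ | coefficient in Eq. (8) | $C$ |
|---|---|---|---|---|---|
| 0.2 | 0.44 | 0.34 | 0.39 | $<11$ | 1.02 |
| 0.5 | 1.41 | 0.90 | 0.98 | $<10$ | 1.39 |

The largest primordial amplitude used there, $1.45\times10^{-6}$, gives $|\kappa|<1.6\times10^{-5}$. For a background with $f=10^{-18}$ Hz and present amplitude $h=1.45\times10^{-7}$, we have $W_0\simeq2(2\pi fh)^2$ and $W_d\le(1+z_d)^4W_0$. Eq. (9) then limits the rms anomaly to about $3\times10^{-7}$ and $1\times10^{-6}$ in the two cases, against the reported 0.65.

The source of this disagreement can be located. In the coordinates of Liu (2024), light travels along $+z$, and $\mathbf k$ has polar angle $\vartheta$ and transverse unit direction $\mathbf m$. Appendix B of that paper starts from two conserved momenta, which to first order read

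$$P\left[\cos\vartheta\left(\frac{dx_a}{dz}+h_{a3}\right)-\sin\vartheta\,m_a(1+h_{33})\right]={\rm const},\qquad P=a^2\frac{dz}{dp},$$

with $p$ the affine parameter. It then treats $P$ as constant. However, $P$ varies at order $h$ and multiplies a bracket of order unity, so the discarded term is as large as those retained. The resulting paths obey

$$\frac{dx_a}{dz}+h_{a3}=\tan\vartheta\;m_ah_{33}+{\rm const}. \tag{10}$$

Geodesics instead obey $\frac{d}{dz}(dx_a/dz+h_{a3})=\frac12\partial_ah_{33}$. For a wave of constant amplitude, this replaces $\tan\vartheta$ in Eq. (10) by $-\frac12\cot(\vartheta/2)$.

Let $\boldsymbol\beta_w$ and $\boldsymbol\beta_t$ be the offsets of the source from the lens image for the wrong and the true paths, and let $\theta_E$ be the Einstein angle. The error in the path between the fixed nodes is common to both images. Up to a constant, the travel time is therefore $D_{\Delta t}(\frac12\theta^2-\boldsymbol\theta\cdot\boldsymbol\beta_t-\theta_E\theta)$, evaluated at the wrong images $\boldsymbol\beta_w\pm\theta_E\hat{\boldsymbol\beta}_w$. This produces a false anomaly

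$$\Delta T_{\rm Theory}-\Delta T_{\rm Observation}=2\alpha_0\chi_d\,\hat{\boldsymbol\beta}_w\cdot(\boldsymbol\beta_w-\boldsymbol\beta_t). \tag{11}$$

For constant amplitude, $\boldsymbol\beta_w-\boldsymbol\beta_t$ equals $[\tan\vartheta+\frac12\cot(\vartheta/2)]\,\mathbf m$ times the difference between the means of $h_{33}$ out to $L$ and out to $AL$. With the adopted values $\vartheta=1.4$, $A=0.5$ and $\alpha_0=1.36\times10^{-5}$, the bracket is 6.4 and $2\alpha_0\chi_d=1.4\times10^8$ days. For $h_{33}\sim10^{-7}$, Eq. (11) is of order $10^2$ days, which is the size reported.

Eq. (9) also limits what an array of lenses can do. For a scale-invariant spectrum $P_t=2.1\times10^{-9}r$, Appendix C gives $\Omega_{\rm GW}\lesssim0.06P_t$. Hence $\kappa_{\rm rms}\lesssim3\times10^{-6}$ for $r<0.032$ and $z_d\le1.4$.

Suppose that $\kappa$ is measured in $N$ lenses with independent Gaussian errors $\sigma_\kappa$. For a given wave, the relative entropy of the data with respect to pure noise is $\sum_i\kappa_i^2/2\sigma_\kappa^2$. By convexity it is at most $N\kappa_{\rm rms}^2/2\sigma_\kappa^2$ for a random wave, however the signals are correlated. By Pinsker's inequality, any test whose two error probabilities are both at most 5 per cent requires

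$$N\ge3.2\,\sigma_\kappa^2/\kappa_{\rm rms}^2 . \tag{12}$$

This is about $10^9$ lenses for $\sigma_\kappa=0.05$.

The large effect of the wave, its contribution to $\mathbf b$, is hidden because the source position is unknown. Its time derivative is not hidden. Allowing also for peculiar velocities $\mathbf v$ and a large-scale Newtonian potential $\Phi$, we find for any lens (see Appendix D)

$$\frac{d\Delta T}{dt}=(\boldsymbol\theta_2-\boldsymbol\theta_1)\cdot\mathbf V+\left(\frac{d\Delta T}{dt}\right)_{\rm expansion}, \tag{13}$$

$$V_a=\frac{[v_d-(1-A)v_0-Av_s]_a}{1-A}+\chi_d\int_0^{\chi_s}\left(\dot w\,h'_{an}+\tfrac12w\,\partial_ah'_{nn}-2w\,\partial_a\Phi'\right)d\chi . \tag{14}$$

The weight is $w=\chi/\chi_d$ in front of the lens and $w=(\chi_s-\chi)/(\chi_s-\chi_d)$ behind it. The expansion term, of order $\theta^2$, and the velocity term are known (Birkinshaw & Gull 1983; Piattella & Giani 2017; Zitrin & Eichler 2018). Three non-collinear images determine both components of $\mathbf V$.

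At fixed lens and source redshifts, $\mathbf V(\mathbf n)$ is a vector field on the unit sphere. Its curl is

$$\epsilon_{ab}\nabla_aV_b=-D_{\Delta t}\int_{\chi_d}^{\chi_s}(\nabla\times h')_{nn}\,d\chi,\qquad(\nabla\times h)_{ij}=\epsilon_{ikl}\partial_kh_{lj}. \tag{15}$$

All linear scalar perturbations cancel from Eq. (15), and so does the motion of the observer. Up to sign convention, the integrand is twice the radial component of the magnetic Weyl tensor. The two observables are complementary: the static anomaly sees only the wave in front of the lens, and the curl sees only the wave behind it.

For $\langle h_{ij}h_{ij}\rangle=\int P_t|\mathcal T|^2\,d\ln k$, the angular spectrum of the curl is

$$C_\ell=\pi\frac{(\ell+2)!}{(\ell-2)!}D_{\Delta t}^2\int\frac{dk}{k}P_t(k)\left|\int_{\chi_d}^{\chi_s}k\mathcal T'\,\frac{j_\ell(k\chi)}{(k\chi)^2}\,d\chi\right|^2 . \tag{16}$$

Curl modes are familiar tensor signatures in weak lensing and astrometry (Dodelson et al. 2003; Book & Flanagan 2011), and Pearson et al. (2021) proposed lensed repeating radio bursts as detectors of nanohertz waves. Eq. (15) gives the corresponding signature for time delays at cosmological wavelengths.

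The following figures are order-of-magnitude estimates only. Horizon-scale waves give $V\sim h\sim10^{-6}$, which changes $\Delta T$ by milliseconds per decade. This exceeds the microsecond precision expected for lensed repeating bursts (Wucknitz et al. 2021). The real limit is the random motion of individual galaxies, $V\sim10^{-3}$, so at least $10^6$ systems would be needed. Second-order scalar terms, such as velocity times shear, would also have to be modelled.

## 3 Conclusions and Discussions

The leading effect of an extremely low frequency PGW on a lens time delay is given by Eqs. (4)–(7). It is of relative order $h$, and for an SIS its rms is bounded by $C\sqrt{\Omega_{\rm GW}}$ for every spectrum. The anomaly reported by Liu (2024) is five to six orders of magnitude larger than these results allow. Discrepancies of days in observed delays cannot be attributed to PGWs of allowed amplitude.

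A lens system nevertheless acts as a long baseline detector through the drift of its delay. The curl of the drift isolates the wave between lens and source from linear density perturbations, without a mass model. Its noise per lens is roughly fifty times smaller than that of the static anomaly. Even so, inflationary amplitudes are beyond foreseeable lens samples, and a realistic forecast including nonlinear velocities remains to be made.

## Data availability

No data were generated or analysed.

## Appendix A

Remove the lens but keep the wave, and follow one flash from the source. Take the lens plane at rest with the lens, and perpendicular to the ray that leaves the lens centre for the observer as the flash passes.

Let $\tau_{\rm in}(\mathbf R)$ be the lens-frame time at which the flash reaches $\mathbf R$. Let $\tau_{\rm out}(\mathbf R,t)$ be the time at which light must leave $\mathbf R$ to be observed at $t$. Both are smooth functions defined by the exact geodesics of Eq. (1). We expand them in $\mathbf R$, but not in $h$:

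$$\tau_{\rm in}=\tau_0+\mathbf b\cdot\mathbf R+\tfrac12\mathbf R^T\mathsf M_{\rm in}\mathbf R+\dots,\qquad
\tau_{\rm out}=\tau_0+\frac{t-t_0}{1+z_d}-\tfrac12\mathbf R^T\mathsf M_{\rm out}\mathbf R+\dots$$

The choice of plane removes the linear term of $\tau_{\rm out}$.

Rotational symmetry of the unperturbed universe makes the cubic coefficients $O[(|\mathbf b|+h)/L^2]$ and the coefficient of $(t-t_0)\mathbf R$ of order $h/L$. For multiple images, $|\mathbf b|=O(\theta)$ and $t-t_0=O(L\theta^2)$. The omitted terms are therefore $O(L\theta^4+Lh\theta^3)$.

The lens adds a Shapiro delay $-\psi$. Setting $\tau_{\rm in}-\psi=\tau_{\rm out}$ gives Eq. (2), with $\mathsf M=\mathsf M_{\rm in}+\mathsf M_{\rm out}$. The relation between $\mathbf R$ and $\boldsymbol\theta$ is the definition of the Jacobi matrix. Images are stationary points of $t(\mathbf R)$ by Fermat's principle, which holds in time-dependent spacetimes (Kovner 1990).

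Let $F$ be the bracket in Eq. (3) and $\Psi_j$ the Hessian of $\psi$ at image $j$. Using $\boldsymbol\alpha_1-\boldsymbol\alpha_2=\mathsf M(\mathbf R_1-\mathbf R_2)$,

$$\frac{\partial F}{\partial\mathbf R_j}=\tfrac12(\mathsf M-\Psi_j)(\mathbf R_1-\mathbf R_2).$$

At zeroth order $(1+z_d)D_A^2(\mathsf M-\Psi_j)=D_{\Delta t}\mathsf A_j$. Inserting $\delta\mathbf R_j=D_A\mathsf E\boldsymbol\theta_j$ gives Eq. (4).

For an SIS whose images subtend an angle $\pi-\delta$ at the lens centre, Eq. (3) is exactly

$$\Delta T_{\rm Observation}=(1+z_d)\,\alpha_0(R_1-R_2)\cos^2(\delta/2). \tag{A1}$$

The lens equation gives $\mathsf M(\mathbf R_1-\mathbf R_2)=\alpha_0(\hat{\mathbf R}_1-\hat{\mathbf R}_2)$, with $\mathsf M\propto\mathsf I+O(h)$. Its component perpendicular to $\hat{\mathbf R}_1-\hat{\mathbf R}_2$ yields $(R_1-R_2)\sin(\delta/2)=O(hL\theta)$, so $\delta=O(h\theta/\beta_o)$. Substituting $R_j=D_A\theta_j[1+\hat{\boldsymbol\theta}_j^T\mathsf E\hat{\boldsymbol\theta}_j+O(h^2)]$ into Eq. (A1) gives Eq. (5) and the absolute estimate $O(Lh\theta^2)$.

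## Appendix B

We work in the conformal metric $ds^2/a^2$, with affine parameter $\lambda$ normalized to unit frequency at the observer. The geodesic equation gives the frequency $1+\zeta$, where

$$\zeta=\tfrac12\int_0^\chi h'_{nn}\,d\chi .$$

Hence $1+z=(1+\zeta)/a$ and $-d\eta=(1+\zeta)d\lambda$. At fixed observed lens redshift,

$$\frac{\delta a}{a}=\zeta_d,\qquad\lambda_d=\chi_d-\frac{\zeta_d}{\mathcal H_d}-\chi_d\bar\zeta .$$

The physical Jacobi matrix is $a$ times the solution of $d^2\mathsf D/d\lambda^2=\mathcal R\mathsf D$ with $\mathsf D(0)=0$ and unit initial derivative. The linearized Riemann tensor gives

$$\mathcal R_{ab}=\tfrac12\ddot h_{ab}-\tfrac12\frac{d}{d\chi}(\partial_ah_{bn}+\partial_bh_{an})+\tfrac12\partial_a\partial_bh_{nn}.$$

One iteration yields

$$\mathsf E=\left[\left(1-\frac1q\right)\zeta_d-\bar\zeta\right]\mathsf I+\int_0^{\chi_d}g\,\mathcal R\,d\chi . \tag{B1}$$

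For one mode, $\partial_1=iks$ and $\partial_2=0$, and

$$(h_{nn},h_{1n},h_{11},h_{22})=(s^2,-s\mu,\mu^2,-1)\,h_+X,\qquad(h_{2n},h_{12})=(-s,\mu)\,h_\times X .$$

Since $\eta=\eta_0-\chi$ on the ray, the wave equation is equivalent to

$$\dot X=ik(\mu X+Y),\qquad Z\equiv\dot Y-2\mathcal HY=ik(X+\mu Y). \tag{B2}$$

Solving for $X$ and $Y$,

$$iks^2X=Z-\mu\dot X,\qquad iks^2Y=\dot X-\mu Z. \tag{B3}$$

Thus $h'_{nn}=-iks^2h_+Y=-h_+(\dot X-\mu Z)$, which integrates to the first line of Eq. (7).

Eq. (B3) also gives $iks^2\dot X=\dot Z-\mu\ddot X$ and $iks^2Z=\ddot X-\mu\dot Z-2iks^2\mathcal HY$. It follows that

$$\begin{aligned}
\mathcal R_{22}&=-\tfrac12h_+\ddot X,\\
\mathcal R_{12}&=\tfrac12h_\times(\mu\ddot X+iks^2\dot X)=\tfrac12h_\times\dot Z,\\
\mathcal R_{11}&=h_+\left[\tfrac12\mu^2\ddot X+\mu\,iks^2\dot X+\tfrac12iks^2(Z-\mu\dot X)\right]=\tfrac12h_+\ddot X+\mathcal Hh'_{nn}.
\end{aligned}$$

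We insert these in Eq. (B1) and integrate by parts once, using $g(0)=g(\chi_d)=0$:

$$\mathsf E=\int_0^{\chi_d}\left\{-\tfrac12\dot g\,\mathsf S+h'_{nn}\left[\tfrac12\left(\frac{\chi}{\chi_d}-\frac1q\right)\mathsf I+g\mathcal H\,\mathbf e_1\mathbf e_1^T\right]\right\}d\chi,\qquad
\mathsf S=\begin{pmatrix}h_+\dot X&h_\times Z\\h_\times Z&-h_+\dot X\end{pmatrix}. \tag{B4}$$

A second integration by parts, with $\dot g(0)=-\dot g(\chi_d)=1$, $\ddot g=-2/\chi_d$ and $h'_{nn}=2\dot\zeta$, gives Eqs. (6) and (7).

## Appendix C

The wave equation implies

$$\left(|\mathcal T'|^2+k^2|\mathcal T|^2\right)'=-4\mathcal H|\mathcal T'|^2 .$$

Hence $|X|^2+|Y|^2$ and $W$ do not increase with time, and they are largest at the lens end of the ray. The same identity shows that $a^4W$ does not decrease.

Let $c_d=2+\ln(1+z_d)$, and note that $\int_0^{\chi_d}\mathcal H\,d\chi=\ln(1+z_d)$ and $|\dot g|\le1$. Eq. (7) then gives $|\zeta|\le c_dh_*$ and $(|\gamma_+|^2+|\gamma_\times|^2)^{1/2}\le c_dh_*$. The triangle inequality in Eq. (6) proves Eq. (8).

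For a homogeneous background, variances are sums over modes. Isotropy gives equal power in the two polarizations and makes $\mu$ uniform on $[-1,1]$, so that

$$W=4\sum k^2|h_+|^2(|X|^2+|Y|^2).$$

Terms odd in $\mu$ average to zero. With $\|\mathsf S\|^2=\frac12{\rm tr}\,\mathsf S^2$, $\langle\mu^2\rangle=1/3$ and $\langle s^4\rangle=8/15$, Eq. (B2) gives

$$\langle\|\mathsf S\|^2\rangle=\frac W3,\qquad\langle h_{nn}'^2\rangle=\frac2{15}\langle h'_{ij}h'_{ij}\rangle\le\frac{2W}{15}.$$

The mode sum of $h'_{nn}\mathbf e_1\mathbf e_1^T$ has mean squared Frobenius norm $\langle h_{nn}'^2\rangle$, which bounds its mean squared operator norm.

Now apply Minkowski's inequality to Eq. (B4). Using $W\le W_d$, $\int|\dot g|\,d\chi=\chi_d/2$ and $\int g\,d\chi=\chi_d^2/6$,

$$\sqrt{\langle\|\mathsf E\|^2\rangle}\le\frac{\chi_d}{4}\sqrt{\frac{W_d}{3}}+\chi_d\sqrt{\frac{2W_d}{15}}\left[\frac12\int_0^1\left|u-\frac1q\right|du+\frac{q_m}{6}\right].$$

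Setting $W_d=24\mathcal H_d^2\Omega_{\rm GW}$ proves Eq. (9).

As $z_d\to0$ at fixed spectrum, Eq. (B4) gives $\kappa\to h'_{nn}/2\mathcal H$. Then $\langle\kappa^2\rangle\to\frac45\Omega_{\rm GW}$ times the kinetic fraction of $W$. Standing waves observed at a node of $\mathcal T$ have kinetic fraction one, so they attain the bound.

In the matter era, $\mathcal T=3j_1(k\eta)/k\eta$ and $\mathcal H=2/\eta$. Since $\int_0^\infty j_\ell^2\,dx/x=1/[2\ell(\ell+1)]$, a scale-invariant spectrum has $W=\frac34\mathcal H^2P_t$. This is accurate to several per cent at $z=3$, where $\mathcal H^2=1.24H_0^2$. At later times $W$ is no larger, and $\mathcal H^2\ge0.75H_0^2$. Hence $\Omega_{\rm GW}\lesssim0.06P_t$.

## Appendix D

The vector $\mathbf b$ is the gradient of the lens-free travel time with respect to the comoving position $\mathbf y$ in the lens plane. By Fermat's principle, to first order it can be computed on the broken straight path $\mathbf x=\chi\mathbf n+w\mathbf y$.

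The metric perturbations add

$$\int\left(\frac{h_{ij}\dot x^i\dot x^j}{2|\dot{\mathbf x}|}-2\Phi|\dot{\mathbf x}|\right)d\chi$$

to the travel time. We take the term linear in $\mathbf y$, and allow transverse displacements $\mathbf y_0,\mathbf y_d,\mathbf y_s$ of observer, lens and source:

$$b_a=\frac{[y_d-(1-A)y_0-Ay_s]_a}{\chi_d(1-A)}+\int_0^{\chi_s}\left(\dot w\,h_{an}+\tfrac12w\,\partial_ah_{nn}-2w\,\partial_a\Phi\right)d\chi .$$

Because $t(\mathbf R)$ is stationary at each image, we may differentiate Eq. (2) with respect to the epoch of observation at fixed $\mathbf R_j$. The change of $\mathbf b$ contributes $\chi_d(\boldsymbol\theta_2-\boldsymbol\theta_1)\cdot d\mathbf b/dt$. Advancing the epoch shifts the whole ray by the same $d\eta$, so $\mathbf V=\chi_d\,\partial_\eta\mathbf b$, which is Eq. (14). For a lens of fixed structure, the other terms form the expansion term of Eq. (13). The neglected dependence on the wave is $O(h\theta^2+h^2\theta)$.

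On the unit sphere, $\nabla_af(\chi\mathbf n)=\chi\partial_af$ for any scalar $f$. The terms containing $\Phi'$ and irrotational velocities are therefore gradients, and so is $v_{0a}=\nabla_a(\mathbf n\cdot\mathbf v_0)$.

For the tensor terms, $\nabla_ah'_{nn}=\chi\partial_ah'_{nn}+2h'_{an}$, so

$$\dot w\,h'_{an}+\tfrac12w\,\partial_ah'_{nn}=\nabla_a\!\left(\frac{w\,h'_{nn}}{2\chi}\right)+\left(\dot w-\frac w\chi\right)h'_{an}.$$

The factor $\chi_d(\dot w-w/\chi)$ vanishes in front of the lens and equals $-D_{\Delta t}/\chi$ behind it. Thus

$$V_a={\rm gradient}-D_{\Delta t}\int_{\chi_d}^{\chi_s}h'_{an}\,\frac{d\chi}{\chi}.$$

Since $h_{ij}$ is symmetric, $\epsilon_{ab}\nabla_ah'_{bn}=\chi\,\epsilon_{ab}\partial_ah'_{bn}=\chi(\nabla\times h')_{nn}$. This proves Eq. (15).

Finally, we use the standard tensor projection (Zaldarriaga & Seljak 1997). If $Q_{ij}$ is an isotropic transverse traceless field with $\langle Q_{ij}Q_{ij}\rangle=\int P|\mathcal T_Q|^2\,d\ln k$, then $\int Q_{nn}\,d\chi$ has the spectrum

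$$C_\ell=\pi\frac{(\ell+2)!}{(\ell-2)!}\int d\ln k\;P\left|\int\mathcal T_Q\,\frac{j_\ell(k\chi)}{(k\chi)^2}\,d\chi\right|^2 .$$

The field $\nabla\times h'$ is of this kind, with $\mathcal T_Q=\pm k\mathcal T'$ for the two helicities. This gives Eq. (16).
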